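# A first-moment proof of the No–Weissman theorem on rateless compression via the extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compressor CROM of No and Weissman repeatedly rotates its residual and sends the positions of the largest coordinates. Their main theorem says that, on any finite-variance ergodic source, it attains the Gaussian distortion-rate curve at all stages simultaneously. We give a short, self-contained proof of the full theorem, with the original step sizes and the original $O(\log\log n/\log n)$ convergence rate. A deterministic inequality bounds the worst excess distortion over all stages by one nonnegative sum, and Markov's inequality shows that this sum is small. The proof needs no union bound over stages and no distribution theory for the $k$-th order statistic.

## 1. The theorem

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $s_+=\max(s,0)$.

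Fix integers $1\le k<n$. For $y\in\mathbb R^n$, let $u(y)$ be the unit vector whose entries are

- $\sqrt{(n-k)/(nk)}$ at the positions of the $k$ largest coordinates of $y$, with ties going to the smaller index;
- $-\sqrt{k/(n(n-k))}$ elsewhere.

Given orthogonal matrices $A_1,A_2,\dots$ and an input $x\in\mathbb R^n$, CROM computes
$$
y_1=A_1x,\qquad y_{i+1}=A_{i+1}\bigl(y_i-\alpha_i u(y_i)\bigr).
$$
At stage $i$ it sends $u(y_i)$, at a cost of $\log\binom nk$ nats. The reconstruction after $i$ stages is
$$
\hat x_i=\sum_{j=1}^i\alpha_jA_1^{\mathsf T}\cdots A_j^{\mathsf T}u(y_j),\qquad \hat x_0=0.
$$
The step sizes depend on parameters $\sigma>0$, $r>0$ and $\gamma\ge0$:
$$
\alpha_i=\sigma\sqrt n\,a_i,\qquad
a_i=v\sqrt{\bigl(e^{-2(i-1)r}-\gamma^2e^{2(i-1)r}\bigr)_+},\qquad
v=\sqrt{1-e^{-2r}}. \tag{1}
$$
By induction, $y_{i+1}=A_{i+1}\cdots A_1(x-\hat x_i)$. The normalized distortion is therefore
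$$
D_i:=\frac{\|x-\hat x_i\|^2}{n\sigma^2}=\frac{\|y_{i+1}\|^2}{n\sigma^2}.
$$

**Theorem 1** (No and Weissman [1, Section III-B]). *Fix $R>0$ and $\beta\ge0$. Let $k=\lceil(\log n)^\beta\rceil$, let $L$ be $nR/\log\binom nk$ rounded either way to an integer, and let $r=R/L$. Let the input be $x=(X_1,\dots,X_n)$, where $(X_j)$ is a stationary ergodic source with $\mathbb EX_1^2=\sigma^2$.*

*(a) For every constant $0<\gamma\le e^{-2R}$, there are orthogonal matrices $A_1,\dots,A_{L+1}$ for each $n$ such that*
$$
\lim_{n\to\infty}\mathbb P\Bigl(D_i>\bigl(e^{-ir}+\gamma e^{ir}\bigr)^2\text{ for some }0\le i\le L\Bigr)=0. \tag{2}
$$

*(b) If the source is i.i.d. and $\mathbb E|X_1|^3<\infty$, the same holds for a sequence $\gamma=\gamma_n=O(\log\log n/\log n)$.*

For $\gamma\le e^{-2R}$ and $i\le L$, the positive part in (1) has no effect. These are thus exactly the step sizes of [1].

## 2. Previous work and what is new

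**The known proof.** The only proof of Theorem 1 that I know of is the original one [1, Section VII-C, drawing on Sections VII-A and VII-B]. It draws the matrices at random and shows that every stage succeeds. Its steps are:

1. Decompose the error event by the first stage at which the bound fails, and take a union bound.
2. Use a monotonicity argument for the quadratic update to find the correlation that each stage must reach.
3. Pass to Gaussian coordinates through an auxiliary chi variable, which has its own concentration event.
4. Bound each stage's failure probability by $2/n$. This uses a tail bound for the $k$-th order statistic derived from the Beta density, a tail bound for the sample mean, and estimates of two Gaussian quantiles.

**Related analyses.** The closest results concern sparse regression codes with i.i.d. Gaussian dictionaries. Venkataramanan, Sarkar and Tatikonda [2] track the relative error of the residual and prove large-deviation bounds for the accumulated deviations of the stages. Reeves and Venkataramanan [3] prove sub-Gaussian concentration of the residual norm, together with an approximate recursion for its mean in terms of Gaussian widths. Both obtain exponential probability bounds, but for a different code ensemble, and neither states Theorem 1.

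**The new proof.** We allow stages to fall short. Whenever the distortion is above a reference curve, the residual is large, and a large residual only increases the gain of the next step. Whenever it is below the curve, one step can barely overshoot. This observation (Lemma 3) replaces steps 1 and 2. It reduces the theorem to a bound on one expectation (Lemma 4). Since that expectation is of a convex function, Jensen's inequality replaces steps 3 and 4, apart from a one-line estimate of the normal tail.

The argument proves the following more general statement at no extra cost. From now on, write
$$
m=\lfloor n/k\rfloor,\qquad \ell=\log m,\qquad \varepsilon=\frac{\log \ell}{\ell}.
$$

**Theorem 2.** *There is an absolute constant $m_0$ with the following property. Suppose that*
$$
m\ge m_0,\qquad 0<r\le\frac kn(\ell+3),\qquad\gamma\ge0. \tag{3}
$$
*Let $A_1,A_2,\dots$ be independent Haar-distributed orthogonal matrices. Then for each $x\in\mathbb R^n$, with probability at least $1-4/(\varepsilon\sqrt m)$,*
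$$
D_i\le e^{-2ir}+\gamma^2e^{2ir}+(D_0-1)_++5\varepsilon\qquad\text{for all }i\ge0. \tag{4}
$$

**Credit and prerequisites.** The use of Haar matrices, the update (6) and the first inequality in (7) come from [1]. The idea of summing the deviations of the stages, rather than excluding them, appears in [2]. Lemma 3 is a one-sided drift argument in the spirit of Lindley's queueing recursion [4]. Block maxima and the comparison of spherical and Gaussian averages by Jensen's inequality are standard devices.

No result of [1]–[4] is assumed. We use the inequalities of Jensen, Markov and Chebyshev, the ergodic theorem, and two basic facts:

- A Haar matrix sends a fixed unit vector to a uniform point of the sphere.
- The direction of a standard Gaussian vector is uniform and independent of its length.

## 3. The proof

Let $T(y)$ be the average of the $k$ largest coordinates of $y$, and let $\bar y$ be the average of all its coordinates. Since $T(y)\ge\bar y$, the definition of $u$ gives
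$$
h(y):=\langle y,u(y)\rangle=\sqrt{\frac{nk}{n-k}}\,\bigl(T(y)-\bar y\bigr)\ \ge\ \sqrt k\,\bigl(T(y)-\bar y\bigr)\ \ge\ 0. \tag{5}
$$
Also $h(cy)=c\,h(y)$ for $c\ge0$.

Let $V_i=h(y_i/\|y_i\|)\ge0$ be the correlation achieved at stage $i$, with $V_i=1$ if $y_i=0$. Expanding $\|y_i-\alpha_iu(y_i)\|^2$ gives
$$
D_i=D_{i-1}+a_i^2-2a_i\sqrt{D_{i-1}}\,V_i. \tag{6}
$$

### 3.1 A deterministic inequality

Define the reference curve $d_i=e^{-2ir}+\gamma^2e^{2ir}$. By (1),
$$
d_{i-1}-d_i=v^2\bigl(e^{-2(i-1)r}-\gamma^2e^{2ir}\bigr)\ \le\ a_i^2\ \le\ v^2e^{-2(i-1)r}\ \le\ v^2d_{i-1}. \tag{7}
$$
The middle inequality shows that $a_i\le v$ and $\sum_{i\ge1}a_i^2\le1$.

**Lemma 3.** *For every input, every choice of orthogonal matrices, and every $i\ge0$,*
$$
D_i-d_i\le(D_0-1)_++2v^2+2\sum_{j=1}^{i}a_j^2\Bigl(1-\frac{V_j}{v}\Bigr)_+ .
$$

*Proof.* Put $\Delta_i=D_i-d_i$ and use induction on $i$. The case $i=0$ holds because $d_0\ge1$. For $i\ge1$, (6) and (7) give
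$$
\Delta_i\le\Delta_{i-1}+2a_i^2-2a_i\sqrt{D_{i-1}}\,V_i .
$$
If $\Delta_{i-1}\le0$, then $\Delta_i\le2a_i^2\le2v^2$, and the claim holds.

If $\Delta_{i-1}>0$, then $\sqrt{D_{i-1}}\ge\sqrt{d_{i-1}}\ge a_i/v$ by (7). Hence $\Delta_i\le\Delta_{i-1}+2a_i^2(1-V_i/v)$, and the claim follows from the induction hypothesis. ∎

### 3.2 One expectation

**Lemma 4.** *Assume (3) with $m_0$ large enough. If $\Theta$ is uniform on the unit sphere of $\mathbb R^n$, then*
$$
\mathbb E\Bigl(1-2\varepsilon-\frac{h(\Theta)}v\Bigr)_+\le\frac1{\sqrt m}.
$$

*Proof.* Put
$$
t=(1-2\varepsilon)\sqrt{2\ell+6},\qquad f(s)=(t-s)_+,\qquad W=\sqrt{n/k}\;h(\Theta).
$$
The function $f$ is convex, nonincreasing and 1-Lipschitz. By (3), $v^2\le2r\le(k/n)(2\ell+6)$. The random variable in the lemma is therefore at most $f(W)/\sqrt{2\ell+6}\le f(W)/2$. It suffices to show that $\mathbb Ef(W)\le2/\sqrt m$.

Write $\Theta=Z/\|Z\|$, where $Z$ is a standard Gaussian vector. Then
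$$
\mathbb E\bigl[h(Z)/\sqrt k\,\big|\,\Theta\bigr]=\mathbb E\|Z\|\cdot h(\Theta)/\sqrt k\le W.
$$
Split the first $km$ coordinates of $Z$ into $k$ consecutive blocks of length $m$, with maxima $M_1,\dots,M_k$. These maxima occupy $k$ distinct positions, so $T(Z)\ge\frac1k\sum_jM_j$. Conditional Jensen, then (5), then convexity and the Lipschitz bound give
$$
\mathbb Ef(W)\le\mathbb Ef\Bigl(\frac{h(Z)}{\sqrt k}\Bigr)
\le\mathbb Ef\Bigl(\frac1k\sum_{j=1}^kM_j-\bar Z\Bigr)
\le\mathbb Ef(M_1)+\mathbb E|\bar Z|. \tag{8}
$$
The last term is at most $n^{-1/2}\le m^{-1/2}$.

For the other term, note that $f(M_1)\le f(Z_1)\mathbf 1\{Z_2,\dots,Z_m\le t\}$. With $q=\mathbb P(Z_1>t)$, this gives
$$
\mathbb Ef(M_1)\le(t+1)(1-q)^{m-1}\le(t+1)e^{-(m-1)q}.
$$
For large $m$ we have $t\ge1$ and $t^2/2\le(1-2\varepsilon)\ell+3=\ell-2\log\ell+3$. Integrating the normal density over $[t,t+1/t]$ yields
$$
q\ge\frac{e^{-(t+1/t)^2/2}}{t\sqrt{2\pi}}\ge\frac{e^{-t^2/2}}{12\,t}\ge\frac{\ell^2}{12e^3\,t\,m}.
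$$
Since $t\le\sqrt{2\ell+6}$, it follows that $(m-1)q\ge\ell$ for large $m$. Thus $\mathbb Ef(M_1)\le(t+1)/m\le m^{-1/2}$ for large $m$, and (8) completes the proof. ∎

### 3.3 Proof of Theorem 2

Let
$$
S=\sum_{i\ge1}a_i^2\Bigl(1-2\varepsilon-\frac{V_i}v\Bigr)_+ .
$$
Lemma 3 and $\sum_i a_i^2\le1$ give
$$
\sup_{i\ge0}\,(D_i-d_i)\le(D_0-1)_++2v^2+4\varepsilon+2S. \tag{9}
$$

Conditionally on $A_1,\dots,A_{i-1}$, the vector $y_i$ is $A_i$ times a fixed vector. If that vector is zero, the $i$-th term of $S$ vanishes, because $V_i=1>v$. Otherwise $y_i/\|y_i\|$ is uniform on the sphere, and Lemma 4 applies. Summing over $i$ gives $\mathbb ES\le m^{-1/2}$.

By Markov's inequality, $S\le\varepsilon/4$ with probability at least $1-4/(\varepsilon\sqrt m)$. Also $2v^2\le4(\ell+3)/m\le\varepsilon/2$ for large $m$. Substituting these two bounds into (9) gives (4). ∎

### 3.4 Proof of Theorem 1

As $n\to\infty$, we have $m\to\infty$, $\varepsilon\to0$ and $\varepsilon\sqrt m\to\infty$.

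We first check (3). The cost of one stage per source symbol is
$$
r_0:=\frac1n\log\binom nk\le\frac kn\log\frac{en}k\le\frac kn(\ell+2).
$$
Since $L\ge R/r_0-1\ge Rm/(\ell+2)-1$, we have $L\ge\ell+2$ for large $n$. Hence $r=R/L\le r_0(1+1/L)\le(k/n)(\ell+3)$, as required.

The bound in (2) equals $d_i+2\gamma$. If $\gamma\ge3\varepsilon$ and $D_0\le1+\gamma/3$, the right side of (4) is at most $d_i+2\gamma$. Draw the matrices independently of the source, and apply Theorem 2 conditionally on $x$. For $\gamma\ge3\varepsilon$, the probability in (2), averaged over the matrices, is then at most
$$
\mathbb P\bigl(D_0>1+\gamma/3\bigr)+\frac4{\varepsilon\sqrt m}. \tag{10}
$$
Some fixed choice of $A_1,\dots,A_{L+1}$ does at least as well as the average. It remains to show that the first term of (10) tends to zero, where $D_0=\frac1n\sum_{j\le n}X_j^2/\sigma^2$.

**(a)** A constant $\gamma>0$ eventually exceeds $3\varepsilon$, and $D_0\to1$ almost surely by the ergodic theorem.

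**(b)** Take $\gamma_n=3\varepsilon$. Since $\ell\sim\log n$, we have $\gamma_n\sim3\log\log n/\log n$.

Let $\mu=\mathbb E|X_1/\sigma|^3$ and $Y_j=\min(X_j^2/\sigma^2,\,n)$. By Markov's inequality, the truncation changes one of the first $n$ terms with probability at most $n\cdot\mu n^{-3/2}$. Moreover $\mathbb EY_j\le1$ and $\mathbb EY_j^2\le\mu\sqrt n$. Chebyshev's inequality therefore gives
$$
\mathbb P(D_0>1+\varepsilon)\le\frac{\mu}{\sqrt n}+\frac{\mu}{\varepsilon^2\sqrt n}.
$$
This tends to zero because $\varepsilon\ge1/\log n$ for large $n$. ∎

## 4. Consequences of the same proof

1. **Any sublinear $k$ works.** The form of $k$ was used only to obtain $m\to\infty$ and to express $\gamma_n$ in terms of $n$. Theorem 1 therefore holds for every $k=o(n)$, with $\gamma_n=3\log\log m/\log m$ in part (b). In particular, the number of stages may grow arbitrarily slowly.

2. **No final rate need be fixed.** Theorem 2 allows $\gamma=0$ and $r=r_0$. The step sizes are then purely geometric. This is the choice simulated in [1, Section V], which the theorem there does not cover. With probability at least $1-4/(\varepsilon\sqrt m)$, we get $D_i\le e^{-2ir_0}+(D_0-1)_++5\varepsilon$ along the entire infinite stream.

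3. **The failure probability is polynomially small in (b).** There the bound (10) is $n^{-1/2+o(1)}$, compared with the $O(1/\log n)$ stated in [1]. As in [1], $\gamma_n$ does not depend on $R$.

The constant $m_0$ has not been optimized, and no claim is made about short block lengths.
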